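\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title[Primitive Solutions to the Kaup--Broer System]{Finite Gap Asymptotics of Primitive Solutions to the Kaup--Broer System and the Screening of Counter Propagating Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the behavior at large $|x|+|t|$ of the primitive solutions to the Kaup--Broer system introduced by Nabelek and Zakharov. The dressing function may be discontinuous and may have any finite number of bands, which may travel in both directions and may overlap. We prove that the solution exists globally. Along all but finitely many rays it converges, with all derivatives, to an explicit finite gap solution. The bands present on a ray are selected by a spectral window that turns monotonically with the ray. For colliding dispersive shockwaves, every genus up to the number of bands occurs if no soliton is faster than $\sqrt2$. This proves the large time form of a conjecture of Nabelek and Zakharov. The constant $\sqrt2$ is sharp, because faster bands can screen slower ones.
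\end{abstract}

\maketitle

\section{Introduction}

The soliton gases observed in a flume by Redor et al.\ \cite{R} contain waves running in both directions. An integrable model that allows this is the Kaup--Broer system \cite{B,K}
\begin{equation}\label{KB}
\eta_t+\varphi_{xx}+(\eta\varphi_x)_x+\tfrac14\varphi_{xxxx}=0,\qquad
\varphi_t+\tfrac12\varphi_x^2+\eta=0,
\end{equation}
where $\eta$ is the surface elevation and $\varphi$ is the velocity potential. Its Cauchy problem is ill-posed \cite{ABM}, which gives exact solutions a special role.

Nabelek and Zakharov \cite{NZ} applied the dressing method \cite{ZM} to construct \emph{primitive solutions} of \eqref{KB}. These are continuum versions of the $N$-soliton solutions, modeled on those for the KdV equation \cite{DZZ}. They showed that a solution of a certain singular integral equation, if there is one, yields a solution of \eqref{KB}. They also showed that special dressing functions yield finite gap solutions of the kind found in \cite{MY}. Finally, they computed three collisions of dispersive shockwaves and conjectured that these are described locally by modulated finite gap solutions, of genus up to the number of bands.

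We show that the finite gap solutions govern general primitive solutions.
\begin{enumerate}
\item Every bounded dressing function with the signs prescribed in \cite{NZ} gives a global real solution, and $e^\varphi$ is the minimum of a positive quadratic form (Theorem~\ref{exist}).
\item Under a mild lower bound on the dressing function, the solution is asymptotic to an explicit finite gap solution along every ray, with finitely many exceptions. We identify both its spectral curve and its phases (Theorems~\ref{window} and~\ref{main}).
\item The conjectured sequence of genera occurs whenever the soliton speeds are at most $\sqrt2$, and in particular in all three examples of \cite{NZ}. It fails for suitable data under any larger bound on the speeds (Theorem~\ref{collide}).
\end{enumerate}

We know of no earlier rigorous asymptotics for these solutions. Whitham theory was applied to undular bores of \eqref{KB} in \cite{EGP}, and to colliding NLS shockwaves in \cite{HA}. The closest rigorous results concern other equations. Girotti, Grava, Jenkins and McLaughlin \cite{GGJM} treated a KdV gas with one band and one dressing function. Bertola, Wang, Yan and Zhu \cite{BWYZ} treated several bands for defocusing NLS. Two dressing functions with a common support were handled by Yan, Geng and Wei for KdV \cite{YGW}, and by Yan, Geng and Chen for NLS \cite{YGC}. The spectral curve is then independent of the ray. The combination $2r_1/(1+r_1r_2)$ used below already occurs in these two papers. The closely related Toda lattice was studied for steplike data in \cite{EMT}, and for a one band condensate by Mazzuca and Piorkowski \cite{MP}, who found two moving branch points in a logarithmic scaling regime.

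These works use nonlinear steepest descent and obtain error rates for analytic data. We obtain no rate. On the other hand, our two dressing functions are only measurable, their supports are unrelated, and one argument covers every arrangement of the bands.

The method has several ancestors. The extremal functions are those of Widom \cite{W} and Sodin and Yuditskii \cite{SY}; for varying weights on an interval see \cite{DY}. The energy problem is of Lax--Levermore type \cite{LL}, and Green energies were used for soliton gases in \cite{KT}. Nonanalytic lenses come from McLaughlin and Miller \cite{MM}. Correcting an approximate extremal function by H\"ormander's estimate is a familiar device for Bergman kernels, see for example \cite{HW}.

\subsection{Outline of Paper}
\begin{itemize}
\item Section 2 solves the dressing equation and derives the minimum principle.
\item Section 3 puts the finite gap solutions in the form that we need.
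\item Section 4 constructs the spectral window.
\item Section 5 proves the asymptotic formula.
\item Section 6 applies it to counter propagating shockwaves.
\item Section 7 lists what remains open.
\end{itemize}

\section{The Dressing Method as a Minimization Problem}

Let $\D$ be the unit disc and put
\[
k(\lambda)=\tfrac12(\lambda+\lambda^{-1}),\qquad
\theta(\lambda;x,t)=\tfrac12(\lambda-\lambda^{-1})x+\tfrac14(\lambda^2-\lambda^{-2})t .
\]
A soliton with parameter $\lambda$ has velocity $-k(\lambda)$. Let each of $E_1,E_2$ be a finite, possibly empty, union of disjoint nondegenerate compact intervals in $(-1,0)\cup(0,1)$. We call these intervals bands, and we set $E=E_1\cup E_2$ and $\Gamma=E\cup E^{-1}$. Let $r_j\ge0$ be bounded measurable functions vanishing off $E_j$, and define
\[
R(s^{-1})=\sgn(s)\,r_1(s),\qquad R(s)=-\sgn(s)\,r_2(s),\qquad s\in E.
\]
This is the dressing function called $R_1$ in \cite{NZ}. The dressing equation and the primitive solution are
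\begin{gather}
\chi(\lambda)=1+\frac1\pi\int_\Gamma\frac{f(s)\,ds}{\lambda-s},\qquad
f(s)=R(s)e^{-2\theta(s)}\langle\chi\rangle(s^{-1}),\label{dress}\\
\varphi=-\log\chi(0),\qquad \eta=-\tfrac12\varphi_{xx}-\frac1\pi\int_\Gamma f_x\,ds .\label{sol}
\end{gather}
Here $\langle\chi\rangle$ is the mean of the boundary values $\chi_\pm$ from above and below. We do not assume property (I) of \cite{NZ}, which says that $E_1\cap E_2=\emptyset$.

A \emph{trial function} is a function $B$, holomorphic in a neighborhood of $\overline\D$ with $E$ removed, with the following properties. It satisfies $B(\bar z)=\overline{B(z)}$. The functions $B(\cdot+iy)$ converge in $L^2(-1,1)$ to a limit $B_+$ as $y\downarrow0$. Finally, $\im B_+=0$ almost everywhere on $\{r_2=0\}$, and
\begin{equation}\label{norm}
\|B\|^2=\frac1{2\pi}\int_{\partial\D}|B|^2|dz|
+\frac1\pi\int_E e^{2\theta}\Big(r_1(\re B_+)^2+\frac{(\im B_+)^2}{r_2}\Big)\frac{ds}{|s|}
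\end{equation}
is finite, where $0/0=0$.

\begin{thm}\label{exist}
For all real $x,t$, equation \eqref{dress} has a unique solution $f\in L^2(\Gamma)$. The functions \eqref{sol} are real and solve \eqref{KB} on $\R^2$, and
\begin{equation}\label{min}
e^{\varphi(x,t)}=\min_{B(0)\ne0}\frac{\|B\|^2}{B(0)^2},
\end{equation}
where $B$ ranges over trial functions. Each derivative of $\varphi$ of positive order is bounded by a constant depending only on its order and on $\operatorname{dist}(0,E)$. Exchanging $r_1$ and $r_2$ replaces $\varphi(x,t)$ by $-\varphi(-x,-t)$.
\end{thm}

\begin{proof}
\emph{Solvability.} Put $\epsilon(s)=\sgn(|s|-1)$ and $w=|sR|e^{-2\theta}$. Let $\mathcal K$ be the bounded symmetric operator on $L^2(\Gamma)$ with principal value kernel $1/(\pi(1-ss'))$. Then \eqref{dress} reads $f=\epsilon w(s^{-1}+\mathcal Kf)$. Split a real function as $\psi=\psi_o+\psi_i$, with supports outside and inside $\D$. The cross terms cancel, and expanding the kernel in geometric series gives
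\[
(\epsilon\mathcal K\psi,\psi)=(\mathcal K\psi_o,\psi_o)-(\mathcal K\psi_i,\psi_i)\le0 .
\]
By the Lax--Milgram lemma $I-\sqrt w\,\epsilon\mathcal K\sqrt w$ is invertible, and hence so is $I-w\epsilon\mathcal K$. Thus $f$ is unique, real, and real analytic in $x,t$.

\emph{The minimum.} Put $A(z)=\chi(1/z)$. Then $A=\bar\chi$ on $\partial\D$. By the Plemelj formulas, the relation for $f$ in \eqref{dress} is equivalent to
\begin{equation}\label{jump}
\im A_+=\sgn(s)\,r_1e^{2\theta}\re\chi_+,\qquad
\im\chi_+=\sgn(s)\,r_2e^{-2\theta}\re A_+
\end{equation}
on $E$. In particular $\chi$ is a trial function. For a trial function $B$ and $X=BA$, Cauchy's theorem gives
\begin{equation}\label{cauchy}
X(0)=\frac1{2\pi}\int_{\partial\D}X\,|dz|+\frac1\pi\int_E\im X_+\frac{ds}s .
\end{equation}
By \eqref{jump} this says that $B(0)=(B,\chi)$ in the inner product of \eqref{norm}. Hence $\chi(0)=\|\chi\|^2>0$, and \eqref{min} follows from the Cauchy--Schwarz inequality. By \eqref{jump} again, $A/\chi(0)$ solves the problem with data $(r_2,r_1)$ at $(-x,-t)$. This proves the last assertion.

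\emph{The equations.} This is the usual dressing argument. Consider sums of a Laurent polynomial and a Cauchy integral with $L^2$ density that depend smoothly on $x,t$ and obey the second relation in \eqref{dress}. Their space is preserved by $\partial_x+\lambda$, by $\partial_t+\lambda^2/2$, and by multiplication by $k$ or by functions of $x,t$. By uniqueness, an element that is regular at $0$ and vanishes at $\infty$ is zero. Put
\[
\Psi=e^{\lambda x+\lambda^2t/2}\chi,\quad u=\varphi_x,\quad Y=\Psi_x+u\Psi,\quad
V=-\frac1\pi\int_\Gamma f_x\,ds,\quad a=1+V-u_x .
\]
Note that $Y=0$ at $\lambda=0$. Expansion at $\infty$ therefore gives
\[
\Psi_t=\tfrac12\Psi_{xx}+V\Psi,\qquad 2kY-Y_x=a\Psi .
\]
Since $\eta=V-u_x/2$, the first identity at $\lambda=0$ is the second equation of \eqref{KB}. It follows that $\mathcal L=\partial_t-\frac12\partial_x^2-(V-u_x)$ annihilates $Y$. Applying $\mathcal L$ to the second identity gives $a_t+(au)_x=\frac12a_{xx}$. On substituting $a=1+\eta-u_x/2$ and $u_t=-uu_x-\eta_x$, this becomes the first equation of \eqref{KB}.

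\emph{The bounds.} Fix $(x,t)$ and complete the trial functions in the norm \eqref{norm}. A shift by $(x',t')$ multiplies the integrand on $E$ by $e^{2\theta(s;x',t')}$ and the integrand on $\partial\D$ by $1$. Let $\mathcal Q$ be the compression of this multiplication operator to the completed space. By \eqref{min},
\[
e^{\varphi(x,t)-\varphi(x+x',t+t')}=(\mathcal Q^{-1}\chi,\chi)/\|\chi\|^2 .
\]
After complexification, $\|\mathcal Q-I\|\le1/3$ in a polydisc whose size depends only on $\operatorname{dist}(0,E)$. There the right side is holomorphic and within $1/2$ of $1$. Cauchy's estimates for its logarithm give the bounds.
\end{proof}

\section{Finite Gap Primitive Solutions}

We rewrite the finite gap solutions of \cite[Section 5]{NZ} in the language of \cite{W,SY}. Let $F\subset E$ consist of $g$ disjoint nondegenerate compact intervals $I_1,\dots,I_g$. Let $G$ be the positive Green function of $\D\setminus F$, and let $\omega_i$ be the harmonic measure of $I_i$. Write $\mathcal P\ell$ for the solution of the Dirichlet problem with data $\ell$ on both sides of $F$ and $0$ on $\partial\D$.

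These objects are given by hyperelliptic integrals and depend continuously on the endpoints of $F$, as long as these stay distinct. The density of harmonic measure and the functions $\partial_y\omega_i(s+i0)$ have at worst inverse square root singularities at the endpoints. They can therefore be integrated against any $\ell\in L^3(F)$.

Let $J_1,\dots,J_g$ be the components of $(-1,1)\setminus F$ that do not contain $0$. A divisor is a choice of $z_j\in\overline{J_j}$ and $\varepsilon_j=\pm1$ for each $j$, the two signs being identified at the ends of $J_j$. The real Jacobi inversion theorem (see \cite{SY}) states that
\[
(z_j,\varepsilon_j)_{j=1}^g\longmapsto\Big(\sum_j\varepsilon_j\omega_i(z_j)\Big)_{i=1}^g
\]
is a homeomorphism from the torus of divisors onto $(\R/2\mathbb Z)^g$. By compactness, its inverse is jointly continuous in the argument and the endpoints of $F$.

Given $\rho>0$ with $\log\rho\in L^3(F)$, put $\ell=\log\rho+2\theta$. Determine a divisor by
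\begin{equation}\label{abel}
\sum_j\varepsilon_j\omega_i(z_j)\equiv1+\frac1\pi\int_F\ell(s)\,\partial_y\omega_i(s+i0)\,ds\pmod 2,
\qquad i=1,\dots,g,
\end{equation}
and define
\begin{equation}\label{fg}
\varphi_{F,\rho}(x,t)=\mathcal P\ell(0)-\sum_j\varepsilon_jG(0,z_j).
\end{equation}
For $F=\emptyset$ this is zero. Since $\ell$ is affine in $x,t$, \eqref{fg} is an affine function plus a quasiperiodic function with $g$ phases. Its spectral curve is $w^2=(k^2-1)\Delta_F(k)$, where $\Delta_F$ is the monic polynomial vanishing at the $2g$ endpoints of $k(F)$. Reversing all the $\varepsilon_j$ shows that
\begin{equation}\label{dual}
\varphi_{F,1/\rho}(-x,-t)=-\varphi_{F,\rho}(x,t).
\end{equation}

Put $\Pi(z)=\prod_j(k(z)-k(z_j))/\sqrt{\Delta_F(k(z))}$, with $\Pi(0)=1$. There is one zero in each gap, so $\Pi\ge0$ on $\partial\D$ and $\Pi_+=i\sgn(s)|\Pi_+|$ on $F$. Thus \eqref{cauchy} gives
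\begin{equation}\label{one}
\frac1{2\pi}\int_{\partial\D}|\Pi|\,|dz|+\frac1\pi\int_F|\Pi_+|\frac{ds}{|s|}=1 .
\end{equation}
Define $M$ by $M(0)>0$ and
\begin{equation}\label{M}
\log|M|^2=\log|\Pi|+\sum_j\varepsilon_jG(\cdot,z_j)-\mathcal P\ell .
\end{equation}
If all $z_j\in J_j$, the fluxes of the three terms out of $I_i$ are $-2\pi$, $2\pi\sum_j\varepsilon_j\omega_i(z_j)$ and, by Green's formula, $-2\int_F\ell\,\partial_y\omega_i\,ds$. By \eqref{abel} their sum lies in $4\pi\mathbb Z$. This persists when $z_j$ is an endpoint, since the zero of $\Pi$ then supplies the flux. Near $z_j\in J_j$ the singular part of \eqref{M} is $(1-\varepsilon_j)\log|z-z_j|$.

Hence $M$ and $\Pi/M$ are single valued and holomorphic in $\D\setminus F$. They extend across $\partial\D$ by reflection and are real on $(-1,1)\setminus F$. Moreover,
\begin{equation}\label{Mprop}
M(0)^2=e^{-\varphi_{F,\rho}},\qquad |M|^2=|\Pi|\ \text{ on }\partial\D,\qquad
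\rho e^{2\theta}|M_+|^2=|\Pi_+|\ \text{ on }F .
\end{equation}

\begin{prop}\label{fgprop}
Up to an additive constant, $\varphi_{F,\rho}$ is a primitive solution with $E_1=E_2=F$ and $r_1r_2=1$ on $F$. In particular it solves \eqref{KB} and obeys the bounds of Theorem~\ref{exist}.
\end{prop}

\begin{proof}
The matrix $\int_{I_j}\partial_y\omega_i\,ds$ is $-\frac12$ times the Dirichlet Gram matrix of the $\omega_i$, so it is invertible. We may therefore make $\rho$ constant on each $I_j$ without changing \eqref{abel}. This changes \eqref{fg} by a constant.

Now set $\chi=M(0)M$ and $A=M(0)\Pi/M$ in $\D$. Then $A(0)=1$. By \eqref{Mprop}, $A=\bar\chi$ on $\partial\D$, and \eqref{jump} holds with $r_1=1/r_2=\rho$. The singularities at the endpoints have order at most $1/4$. So $\chi$, continued outside $\D$ as $A(1/\lambda)$, solves \eqref{dress}, and $\chi(0)=M(0)^2$.
\end{proof}

\section{The Spectral Window}

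For $(x,t)\in\R^2$, let $U$ be the unique minimizer of $\int_\D|\nabla U|^2$ over the closed convex set
\[
\{U\in H^1_0(\D):\ U\ge\theta\text{ on }E_1,\quad U\le\theta\text{ on }E_2\},
\]
and put $h=\re\theta-U$. The function $h$ is symmetric in the real axis and positively homogeneous of degree one in $(x,t)$.

We pass to the coordinate $k$, which maps $\D\setminus\{0\}$ onto $\C\setminus[-1,1]$. Sets and functions keep their names. Then $h=0$ on $[-1,1]$ and $h=-\re(xk+tk^2)+O(1)$ at infinity. The constraints and one sided variations give
\begin{equation}\label{vi}
\begin{aligned}
&h\le0\text{ on }E_1,&&h\text{ is superharmonic off }E_1\cup[-1,1],\\
&h\ge0\text{ on }E_2,&&h\text{ is subharmonic off }E_2\cup[-1,1].
\end{aligned}
\end{equation}
In the next two lemmas $h'$, $U'$, $\theta'$ belong to a second point $(x',t')$, and $\hat h=h-h'$. The choice $(x',t')=0$ gives $\hat h=h$.

\begin{lem}\label{comp}
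The function $h$ is continuous, and it is harmonic where it is nonzero. The function $\hat h$ is subharmonic where it is positive and superharmonic where it is negative. Also $|U-U'|\le\max_E|\theta-\theta'|$.
\end{lem}

\begin{proof}
Take a disc centered at a point of $E$, so small that its boundary meets $E_j$ whenever the disc does. In the disc, $h$ minimizes the Dirichlet integral for its boundary values under the sign constraints, because $\re\theta$ is harmonic there. For almost every radius, $h$ is continuous on the boundary circle and satisfies the constraints on it. Truncating $h$ at its maximum and minimum on the circle then preserves the constraints and does not increase the energy. By uniqueness, the oscillation in the disc is at most that on the circle. The latter tends to zero along a sequence of radii by the Courant--Lebesgue lemma. So $h$ is continuous. Where $h\ne0$ the constraints are inactive, so $h$ is harmonic there.

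Suppose $h>h'$ at a point. If the point is in $E_2$, then $h>h'\ge0$ and $h$ is harmonic nearby. Otherwise $h$ is subharmonic nearby by \eqref{vi}. In the same way $h'$ is superharmonic nearby. This proves the claim where $\hat h>0$, and the other case is symmetric.

On the open set where $U'-U>\max_E|\theta-\theta'|$, we have $\hat h>0$ at all points of $E$. Thus $U'-U$ is subharmonic on this set, which must be empty. The same holds with $U$ and $U'$ exchanged.
\end{proof}

\begin{lem}\label{nodal}
Let $(\hat x,\hat t)=(x-x',t-t')\ne0$. If $\hat t\ne0$, the zero set of $\hat h$ in the upper half plane $\C_+$ consists of two disjoint simple arcs joining $\infty$ to two distinct real points. If $\hat t=0$, it consists of one such arc.
\end{lem}

\begin{proof}
By Lemma~\ref{comp} and the maximum principle, every component of $\{\hat h\ne0\}$ is unbounded. By symmetry the same holds for the components in $\C_+$. Put $n=2$ if $\hat t\ne0$ and $n=1$ otherwise. Near $\infty$ the zero set in $\C_+$ consists of $n$ arcs, so there are at most $n+1\le3$ components.

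A crossing of zero curves in $\C_+$ would give four components. Indeed, if two sectors of the same sign were connected, they would enclose a bounded component of the other sign. There are no closed zero curves either. So the zero set is a disjoint union of simple arcs that tend to the boundary at both ends. Each arc separates $\C_+$, so there are at most $n$ of them.

Exactly $n$ ends tend to $\infty$. Any other end converges to a real point. Otherwise it would accumulate on an interval where $\hat h=0$, and the Schwarz reflection principle excludes this. No arc has two finite ends, since it would cut off a bounded component. This settles the case $n=1$.

For $n=2$ it remains to exclude one arc with both ends at $\infty$, and two arcs with a common real end. In either case $\hat h$ has the same weak sign near all real points but at most one, say $\hat h\ge0$. It is then subharmonic off that point by Lemma~\ref{comp}, and on all of $\C$ by continuity. The bounded subharmonic function $\hat h+\re(\hat xk+\hat tk^2)$ is constant. This contradicts $\hat h=0$ on $[-1,1]$.
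\end{proof}

Write $(x,t)=T\nu$, with $T>0$ and $\nu$ a unit vector. By Lemma~\ref{nodal}, the points of $\widehat\R=\R\cup\{\infty\}$ near which $h<0$ in $\C_+$ form an open arc $W=W(\nu)$ with distinct ends. We call it the \emph{window}. It runs in the increasing direction from $\alpha(\nu)$ to $\beta(\nu)$. It is a bounded interval if $t<0$, it is a half line if $t=0$, and it contains $\infty$ if $t>0$. Put
\begin{equation}\label{F}
F_+=\overline{E_1\setminus\overline W},\qquad F_-=\overline{E_2\cap W},\qquad F=F_+\cup F_- .
\end{equation}

\begin{thm}\label{window}
The function $h$ vanishes on $S=F\cup[-1,1]$, is harmonic off $S$, and has no other real zeros except possibly $\alpha$ and $\beta$. Each of $\alpha$ and $\beta$ is a homeomorphism from the circle of directions onto $\widehat\R$.
\end{thm}

\begin{proof}
Near a real point outside $\overline W$ we have $h\ge0$. If the point is in $E_1\cup[-1,1]$, then $h=0$ there. Otherwise $h$ is superharmonic nearby, and hence positive. The argument in $W$ is the same, and isolated points are removable for continuous harmonic functions. This proves the first assertion.

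Let $\nu_n\to\nu$. Then $h_n\to h$ locally uniformly by Lemma~\ref{comp}. Suppose the arcs $W_n$ do not converge to $W$. Along a subsequence there is then an interval $I\subset W$ disjoint from all $\overline{W_n}$, or an interval with the opposite signs, which is treated in the same way. In the disc with diameter $I$ the $h_n$ are subharmonic, and $h_n\ge0$ on $I$. The same therefore holds for $h$. Since $h\le0$ near $I$, the maximum principle makes $h$ vanish on an open set, which is impossible. So $\alpha$ and $\beta$ are continuous.

It remains to prove injectivity, and we treat $\alpha$. The value $\alpha=\infty$ occurs only for $\nu=(-1,0)$. Suppose two different directions have the same finite $\alpha$. By \eqref{F} their sets $S$ agree near $\alpha$. In a small half disc about $\alpha$, both $h$ and $h'$ satisfy the Dirichlet condition on a radius in $S$ and the Neumann condition on a radius off $S$. Separation of variables gives
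\begin{equation}\label{exp}
h(\alpha+re^{i\vartheta})=\sum_{j\ge0}c_jr^{\mu_j}e_j(\vartheta),\qquad \mu_0<\mu_1<\cdots,
\end{equation}
where the sine or cosine $e_j$ has $j$ zeros in $(0,\pi)$. The same expansion holds for $h'$ with coefficients $c_j'$.

The index of the first nonzero coefficient is the number of zero arcs ending at $\alpha$. So $c_0=c_0'=0$. Also $c_1c_1'>0$, because both windows lie to the right of $\alpha$. Then $|c_1'|h-|c_1|h'$ has at least two zero arcs ending at $\alpha$. By homogeneity it is a function $\hat h$ with $(\hat x,\hat t)\ne0$, which contradicts Lemma~\ref{nodal}.
\end{proof}

Call $\nu$ \emph{regular} if neither $\alpha$ nor $\beta$ is an endpoint of a band of $E_1$ or $E_2$. If there are $n$ bands in all, at most $4n$ directions fail to be regular. The \emph{genus} of a regular direction is the number of components of $F$. It is constant between consecutive exceptional directions.

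We now return to the coordinate $z=s+iy\in\D$. Let $d(z)$ be the distance from $z$ to the set of endpoints of the intervals of $F_+$ and $F_-$, with $d=1$ if $F$ is empty.

\begin{lem}\label{lens}
On a compact set of regular directions there are $\kappa,c,C>0$ such that
\[
cT\,d(s)\le\pm\partial_yh(s+iy)\le CT\,d(s)^{-1/2}\qquad(s\in F_\pm,\ 0<y\le\kappa d(s)).
\]
\end{lem}

\begin{proof}
Take $T=1$. By reflection, $2\partial_kh=P(k)/\sqrt{(k^2-1)\Delta_F(k)}$, where $P$ is a real polynomial of degree at most $g+2$. It depends continuously on $\nu$, since $h$ and $F$ do. Hopf's lemma gives $\pm\partial_yh>0$ on the interior of $F_\pm$. At an endpoint of $F_\pm$ we use the expansion \eqref{exp}. One zero arc ends there if the point is $\alpha$ or $\beta$, and none otherwise. So $P$ has a simple zero in the first case and no zero in the second.

Above a component $[a,a']$ of $F_\pm$ we therefore have
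\[
\pm\partial_yh=\re\big[(z-a)^{\mu}(a'-z)^{\mu'}\Lambda(z)\big],\qquad \mu,\mu'\in\{-\tfrac12,\tfrac12,1\}.
\]
Here $\Lambda$ is holomorphic near $[a,a']$, positive on it, and continuous in $\nu$. For small $\kappa$ the bracket has argument at most $\pi/4$ in absolute value, and the bounds follow.
\end{proof}

\section{Finite Gap Asymptotics of Primitive Solutions}

From now on we assume that
\begin{equation}\label{p}
r_j\ge|p|\ \text{ on }E_j\quad(j=1,2)\quad\text{for some real polynomial }p\not\equiv0 .
\end{equation}
This permits arbitrary discontinuities and finitely many zeros of finite order. For a regular direction $\nu$, take $F$ from \eqref{F} and set
\begin{equation}\label{rho}
\rho=\frac{2r_1}{1+r_1r_2}\ \text{ on }F_+,\qquad
\rho=\frac{1+r_1r_2}{2r_2}\ \text{ on }F_-,\qquad
\varphi_\nu=\varphi_{F,\rho}.
\end{equation}
Then $c|p|\le\rho\le C/|p|$, so $\varphi_\nu$ is defined by \eqref{abel} and \eqref{fg}. Let $\eta_\nu$ be the corresponding elevation.

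\begin{thm}\label{main}
Let $\mathcal V$ be a compact set of regular directions. For all $L>0$ and all integers $i,j\ge0$,
\[
\lim_{T\to\infty}\ \sup_{\nu\in\mathcal V}\ \sup_{|(x,t)-T\nu|\le L}
\big|\partial_x^i\partial_t^j(\varphi-\varphi_\nu)(x,t)\big|=0 .
\]
The same holds for $\eta-\eta_\nu$.
\end{thm}

\begin{proof}
\emph{Step 1: reduction to an upper bound.} Let $T_n\to\infty$ and let $\nu_n$ converge to a regular direction. It suffices to prove, for all data satisfying \eqref{p}, that
\begin{equation}\label{goal}
\limsup_{n\to\infty}\,(\varphi-\varphi_{\nu_n})(T_n\nu_n)\le0 .
\end{equation}
Indeed, exchange $r_1$ with $r_2$ and $\nu$ with $-\nu$. This changes the sign of $h$, exchanges $F_+$ with $F_-$, and replaces $\rho$ by $1/\rho$. By Theorem~\ref{exist} and \eqref{dual}, the inequality \eqref{goal} for the new data is the matching lower bound for the old data.

A shift by a fixed $(x',t')$ multiplies $r_1$, $1/r_2$ and $\rho$ by $e^{2\theta(s;x',t')}$ and leaves $E_1,E_2$ unchanged. So $(\varphi-\varphi_{\nu_n})(T_n\nu_n+\cdot)\to0$ pointwise. By Theorem~\ref{exist}, Proposition~\ref{fgprop} and the Arzel\`a--Ascoli theorem, all derivatives converge locally uniformly. The claim for $\eta$ follows from \eqref{KB}, and uniformity in $\nu$ follows from compactness.

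We prove \eqref{goal} by constructing a trial function. The index $n$ is suppressed, and we pass to subsequences freely.

\emph{Step 2: the model function.} Let $Q(z)=p(z)\prod_e(z-e)^7$, where $e$ runs over the endpoints of the intervals of $F_\pm$. Fix $\delta>0$ and put $\rho^\delta=\rho+\delta/Q^2$. Let $M$ be the function \eqref{M} for $F$ and $\rho^\delta$. Constants may depend on $\delta$ but not on $n$.

In the upper half disc $\D_+$, let $\Theta$ be a harmonic conjugate of $h$ and put $b=e^{\theta-h-i\Theta}M$. Choose the constant in $\Theta$ so that $b(i/2)>0$. Theorem~\ref{window} gives $\mathcal P\theta=U$, and so
\begin{equation}\label{b}
|b|=e^U|M|,\qquad
\log|b|^2=\log|\Pi|+\sum_j\varepsilon_jG(\cdot,z_j)-\mathcal P\log\rho^\delta .
\end{equation}
We have $\rho^\delta\ge c$, the functions $\log\rho^\delta$ are bounded in $L^4$, and $G(z,z_j)\le\log|(1-zz_j)/(z-z_j)|$. Therefore
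\begin{equation}\label{bb}
|b|^2\le Cd^{-1/2},\qquad |b(0)|\ge c,\qquad
\rho^\delta|b|^2=|\Pi_+|\le Cd^{-1/2}\ \text{ on }F .
\end{equation}

Pass to a subsequence along which the divisors converge. By \eqref{b}, $b$ converges locally uniformly in $\D_+$, and $|b|$ converges almost everywhere on $\partial\D_+$ to the modulus of the limit. The functions $d^{-1/2}$ are uniformly integrable. So $b$ converges weakly in the Hardy space of $\D_+$, and its norms converge to the norm of the limit. Hence $b$ converges in $L^2(\partial\D_+)$. By the last bound in \eqref{bb}, the functions $\mathbf 1_Fb/Q$ and $\mathbf 1_F\sqrt\rho\,b$ also converge in $L^2(\R)$.

On $F$ we have $\partial_s\Theta=-\partial_yh$. On compact subsets of the interior of the limiting $F_\pm$, the functions $\partial_s\Theta/T$ converge smoothly to a function of strict sign $\mp$. Let $C_+$ be the projection of $L^2(\R)$ onto positive frequencies. Then
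\begin{align}
&\textstyle\int\psi_ne^{2i\Theta}ds\to0&&\text{if $\psi_n$ is supported in $F$ and converges in $L^1$},\label{o1}\\
&\|C_+(\psi_ne^{i\Theta})\|_{L^2}\to0&&\text{if $\psi_n$ is supported in $F_+$ and converges in $L^2$}.\label{o2}
\end{align}
By density it is enough to check these for a fixed smooth $\psi$ with compact support in those interiors. One integration by parts then gives \eqref{o1}. In case \eqref{o2} it bounds the Fourier transform of $\psi e^{i\Theta}$ at frequency $\tau\ge0$ by $C/(T+\tau)$, which suffices.

\emph{Step 3: adjusting the jump on $F_+$.} On $F$ put $m=e^\theta M_+=e^{i\Theta}b$. Define
\[
\gamma=\frac{1-r_1r_2}{1+r_1r_2},\qquad
Z(z)=\frac{Q(z)}\pi\int_{F_+}\frac{\gamma(s)\im m(s)}{Q(s)}\,\frac{ds}{z-s}.
\]
Then $Z_+=Q\,C_+\big(\mathbf 1_{F_+}\gamma(\bar m-m)/Q\big)$. The Plemelj formula and \eqref{o2} give, on $F_+$,
\begin{equation}\label{Z}
\im(m+Z_+)=(1-\gamma)\im m,\qquad
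\re(m+Z_+)=(1+\gamma)\re m+o(1),
\end{equation}
where the error is small in $L^2$. The first identity is exact, and its right side vanishes wherever $r_2=0$. The Cauchy--Schwarz inequality gives $|Z|\le C|Q|\,|y|^{-1/2}$.

Take $\kappa$ from Lemma~\ref{lens}, small enough that the regions in that lemma stay inside $\D$. Let $\zeta_0$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $\zeta(s+iy)=\zeta_0(|y|/(\kappa d(s)))$ for $s$ in the interior of $F_+$, and $\zeta=0$ elsewhere. Where $\nabla\zeta\ne0$ we have
\begin{equation}\label{cut}
|y|\asymp d,\qquad |\nabla\zeta|\le C/d,\qquad h\ge cTd^2 .
\end{equation}
The function $M+\zeta e^{-\theta}Z$ has the boundary values that we want, but it is not holomorphic.

\emph{Step 4: restoring holomorphy.} Continue $U$ by reflection to a fixed, slightly larger disc $\D'$. It is the Green potential of the measure $\pi^{-1}\partial_yh(s+i0)\,ds=d\sigma^+-d\sigma^-$, where $\sigma^\pm\ge0$ is supported on $F_\pm$. Put
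\[
U^-(z)=-\int\log|z-s|\,d\sigma^-(s),\qquad U^+=U+U^- .
\]
Then $U^+$ is superharmonic in $\D'$. The upper bound in Lemma~\ref{lens} gives $|U^+(z)-U^+(z')|\le CT|z-z'|^{1/2}$.

For a component $I$ of $F_-$, let $a_I$ be its left endpoint and let $q_I$ be the fractional part of $\sigma^-(I)$. The function
\[
N(z)=p(z)\prod_I(z-a_I)^{q_I}\exp\Big(-\int_I\log(z-s)\,d\sigma^-(s)\Big)
\]
is single valued and holomorphic off $F_-$, and real on $\R\setminus F_-$. It satisfies $|N|\le C|p|e^{U^-}$ in $\D'$, and $|N|\ge c\,d\,|p|e^{U^-}$ where $\zeta\ne0$.

Put $f_0=e^{-\theta}Z\,\bar\partial\zeta/N$. By \eqref{cut} and the bound on $Z$,
\[
|f_0|e^{U^+}\le Cd^{\,7-\frac12-1-1}e^{-h}\le Cd^{9/2}e^{-cTd^2}\le CT^{-9/4}
\]
wherever $f_0\ne0$.

We use H\"ormander's theorem \cite[Theorem 4.4.2]{H} in the following form. If $\Phi$ is subharmonic in $\D'$, then $\bar\partial v=f_0$ has a solution with $\int|v|^2e^{-\Phi}\le C\int|f_0|^2e^{-\Phi}$, where $C$ depends only on $\D'$. Take $\Phi=-2U^+$. Since $f_0$ is bounded, $v$ is continuous. After symmetrizing, $v(\bar z)=\overline{v(z)}$.

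On discs of radius $T^{-2}$ the oscillation of $U^+$ is bounded. The Cauchy--Pompeiu formula, averaged over the radii of such a disc, gives
\[
\sup_{\overline\D}|v|e^{U^+}\le CT^2\|ve^{U^+}\|_{L^2}+CT^{-2}\sup|f_0|e^{U^+}\le CT^{-1/4}.
\]
Consequently
\begin{equation}\label{Nv}
|Nv|\le CT^{-1/4}|p|\,e^{-U}\quad\text{on }\overline\D .
\end{equation}

Set $B=M+\zeta e^{-\theta}Z-Nv$. This function is holomorphic off $F$, is real on $(-1,1)\setminus F$, and has $L^2$ boundary values. The term $Nv$ is real on $F_+$, so \eqref{Z} shows that $\im B_+=0$ wherever $r_2=0$. By \eqref{bb} and \eqref{Nv}, $B(0)=(1+o(1))M(0)$.

\emph{Step 5: the norm.} We have $e^{-U}|e^\theta|=e^h\le1$ on $\partial\D\cup E_1\cup F$, and $p^2/r_2$ is bounded on $F_-$. By \eqref{Nv}, the term $Nv$ changes $\|B\|$ by $o(1)$.

On $E\setminus F$ only $E_1\setminus F$ contributes to \eqref{norm}. There the integrand is at most $Ce^{2h}d^{-1/2}$, with $h\le0$. By Theorem~\ref{window}, $h/T$ has a negative limit almost everywhere on the limiting set. So this contribution tends to zero.

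On $F$, up to an error that is small in the norm, the weighted integrand of \eqref{norm} is $a(\re m)^2+a'(\im m)^2$. On $F_-$ we have $(a,a')=(r_1,1/r_2)$. On $F_+$, by \eqref{Z},
\[
(a,a')=\Big(r_1(1+\gamma)^2,\ \frac{(1-\gamma)^2}{r_2}\Big)=\frac{4r_1}{(1+r_1r_2)^2}\,(1,\ r_1r_2).
\]
In both cases $a,a'\ge0$ and $a+a'=2\rho$. The integrand is therefore
\[
\rho|b|^2+\tfrac12(a-a')\re(e^{2i\Theta}b^2).
\]
The integral of the second term tends to zero by \eqref{o1}. The first term is at most $|\Pi_+|$. So $B$ is a trial function, and \eqref{one} gives $\|B\|^2\le1+o(1)$. By \eqref{min} and \eqref{Mprop},
\[
\limsup_{n\to\infty}\,(\varphi-\varphi_{F,\rho^\delta})(T_n\nu_n)\le0 .
\]

Finally, $0\le\log(\rho^\delta/\rho)\le\log(1+C\delta/|pQ^2|)$. As $\delta\to0$ this tends to zero in $L^3$, uniformly in $n$. Hence the changes in the right side of \eqref{abel} and in $\mathcal P\ell(0)$ tend to zero uniformly. By the joint continuity noted in Section 3, $\varphi_{F,\rho^\delta}-\varphi_{F,\rho}\to0$ uniformly in $n$, $x$ and $t$. This proves \eqref{goal}.
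\end{proof}

If $E_1=E_2$ and $r_1r_2=1$ there, then $F=E$ and $\rho=r_1$ in every direction. This is the exact finite gap case of \cite{NZ}. In general, an end of the window that lies in just one of $E_1,E_2$ is a moving branch point. An end that lies in both changes only the phases.

\section{Counter Propagating Dispersive Shockwaves}

Let $E_2=\emptyset$ and $E\ne\emptyset$, and use the coordinate $k$ again. Suppose $E$ has $g_+$ bands in $k>1$ and $g_-$ bands in $k<-1$. Put $g=g_++g_-$, and let $K=\max_E|k|$ be the largest soliton speed. The plots in \cite{NZ} use reversed time, so the collision shown there develops as $t\to-\infty$. For $t<0$ we write $\xi=x/|t|$.

\begin{thm}\label{collide}
For $t<0$ we have $\alpha\le0\le\beta$, and both ends of the window increase strictly with $\xi$.
\begin{enumerate}
\item Let $K\le\sqrt2$. As $\xi$ increases, the genus takes the values
\[
g_+,\ g_++1,\ \dots,\ g,\ \dots,\ g_-+1,\ g_-
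\]
in this order, with at most one branch point moving at a time. For $|\xi|\le2-K^2$ we have $F=E$. The values $0,\dots,g_+$ occur for $t>0$. Thus every genus from $0$ to $g$ occurs in an open sector.
\item Let $K>\sqrt2$ and $a=K/\sqrt2$, and suppose that $E\supset\{a\le|k|\le K\}$. For $t<0$, the set $F$ misses $(1,a)$ when $\xi\ge0$ and misses $(-a,-1)$ when $\xi\le0$. If $E$ has a band in each of these two intervals, then genus $g$ occurs in no direction of the $(x,t)$ plane.
\item If $E=\{a'\le|k|\le K\}$ with $1<a'<K/\sqrt2$, then two branch points move simultaneously in a sector around $\xi=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $E_2$ is empty, $U$ is superharmonic and hence nonnegative. So $h\le\re\theta$, where $\theta=-\sqrt{k^2-1}\,(x+kt)$ and $\sqrt{k^2-1}\sim k$ at infinity. For $t<0$, $\re\theta$ is negative on the positive imaginary axis, so $0\in\overline W$. By Theorem~\ref{window}, $\alpha$ and $\beta$ are strictly monotone in $\xi$. They increase, because $\alpha\to-\infty$ as $\xi\to-\infty$ and $\beta\to+\infty$ as $\xi\to+\infty$.

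Take $t=-1$ and compare $h$ with
\[
h^*=\re\big[(k-\xi)\sqrt{k^2-K^2}\,\big].
\]
The difference $h-h^*$ is bounded. On $(-K,K)$ we have $h^*=0$ and
\begin{equation}\label{star}
\partial_yh^*(k+i0)=\frac{2k^2-\xi k-K^2}{\sqrt{K^2-k^2}} .
\end{equation}

(1) If $|\xi|\le2-K^2$, then \eqref{star} is positive for $1<|k|<K$. So $h^*$ is subharmonic off $[-1,1]$. Both $h$ and $h^*$ vanish on $S$, and $h$ is harmonic off $S$. Thus $\max(h^*-h,0)$ is bounded and subharmonic on $\C$, and it vanishes identically. So $h\ge h^*$, which gives $W\subset[-1,1]$ and $F=E$.

By monotonicity $\beta\le1$ for all $\xi\le0$, while $\alpha$ passes through the negative bands one at a time. For $\xi\ge0$ we have $\alpha\ge-1$, while $\beta$ passes through the positive bands. This gives the stated sequence.

At $\nu=(0,1)$ we have $\theta<0$ on $E$. Hence $U=0$, $\alpha=1/\sqrt2$ and $\beta=-1/\sqrt2$. At $\nu=(-1,0)$ we have $\alpha=\infty$ and $0\le\beta\le1$. Let $\nu$ turn through the quadrant from $(-1,0)$ to $(0,1)$. By injectivity, $\beta$ avoids $\infty$ and $\alpha$ avoids the values it takes for $t<0$. So $\beta$ stays in $[-1,1]$, and $\alpha$ decreases from $+\infty$ to $1/\sqrt2$. In regular directions $F=E\cap[\beta,\alpha]$, and the genus runs from $g_+$ down to $0$.

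(2) Take $\xi=0$. By \eqref{star}, $h^*$ is superharmonic off $\{a\le|k|\le K\}$. On this set and on $[-1,1]$ we have $h\le0=h^*$. Since $h$ is subharmonic off $[-1,1]$, the same argument gives $h\le h^*$. Thus $W\supset(-a,a)$ at $\xi=0$. Monotonicity gives $\beta\ge a$ for $\xi\ge0$ and $\alpha\le-a$ for $\xi\le0$.

For $t\ge0$ we have $h\le\theta<0$ on all negative bands if $x\le0$, and on all positive bands if $x\ge0$. So in every direction a whole band is missing from $F$. No band is ever split in two, since $0\in\overline W$ for $t<0$ and $\R\setminus W$ is connected for $t\ge0$. The genus is therefore less than $g$.

(3) At $\xi=0$, symmetry and part (2) give $-\alpha=\beta\ge K/\sqrt2>a'$. Also $\beta<K$. Otherwise $F$ would be empty and $U=0$, although $U\ge\theta>0$ on $E$. So both ends of the window lie inside bands, and this persists for small $|\xi|$.
\end{proof}

\subsection{The Three Cases of Nabelek and Zakharov}

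In \cite[Section 6]{NZ} the dressing functions are constant on intervals contained in $1<|\lambda|\le2$. Hence $E_2=\emptyset$, condition \eqref{p} holds, and $K=5/4$. The pairs $(g_-,g_+)$ are $(1,1)$, $(2,2)$ and $(3,2)$.

By Theorems~\ref{main} and~\ref{collide}, the three collisions converge in the sector $|x|\le\frac7{16}|t|$, $t<0$, to unmodulated finite gap solutions of genus $2$, $4$ and $5$. These are given by \eqref{fg} with $F=E$ and $\rho=2r_1$. The second case has modulated sectors of genus $3$ on both sides, and the third has sectors of every genus from $0$ to $5$. These are the genera conjectured in \cite{NZ}.

\section{Conclusion}

Far from the origin, a primitive solution of the Kaup--Broer system is a finite gap solution whose bands are those of $E_1$ outside a window and those of $E_2$ inside it. The window depends only on the supports and the ray, and the values of the dressing functions enter only through the weight \eqref{rho}. Colliding shockwaves with soliton speeds up to $\sqrt2$ always produce a region containing all their bands. Above this speed they need not.

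Our theorem gives no rate of convergence and does not describe the transition layers around the finitely many exceptional rays. The other three scaling classes in \cite{NZ}, and the $2+1$ dimensional system, are not treated here.

\begin{thebibliography}{99}

\bibitem{ABM} D. M. Ambrose, J. L. Bona, T. Milgrom, {\it Global solutions and ill-posedness for the Kaup system and related Boussinesq systems}, Indiana Univ. Math. J. 68 (2019).

\bibitem{BWYZ} M. Bertola, D.-S. Wang, P. Yan, D. Zhu, {\it Arbitrary-genus dark soliton gases in the defocusing nonlinear Schr\"odinger hydrodynamics}, arXiv:2605.18651.

\bibitem{B} L. J. F. Broer, {\it Approximate equations for long water waves}, Appl. Sci. Res. 31 (1975), 377--395.

\bibitem{DY} S. A. Denisov, M. L. Yattselev, {\it Asymptotics of polynomials orthogonal on an interval with varying weights}, arXiv:2608.05236.

\bibitem{DZZ} S. Dyachenko, D. Zakharov, V. Zakharov, {\it Primitive potentials and bounded solutions of the KdV equation}, Phys. D 333 (2016), 148--156.

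\bibitem{EMT} I. Egorova, J. Michor, G. Teschl, {\it Long-time asymptotics for the Toda shock problem: non-overlapping spectra}, arXiv:1406.0720.

\bibitem{EGP} G. A. El, R. H. J. Grimshaw, M. V. Pavlov, {\it Integrable shallow-water equations and undular bores}, Stud. Appl. Math. 106 (2001), 157--186.

\bibitem{GGJM} M. Girotti, T. Grava, R. Jenkins, K. T.-R. McLaughlin, {\it Rigorous asymptotics of a KdV soliton gas}, Comm. Math. Phys. 384 (2021), 733--784.

\bibitem{HW} H. Hedenmalm, A. Wennman, {\it Planar orthogonal polynomials and boundary universality in the random normal matrix model}, Acta Math. 227 (2021), 309--406.

\bibitem{HA} M. A. Hoefer, M. J. Ablowitz, {\it Interactions of dispersive shock waves}, Phys. D 236 (2007), 44--64.

\bibitem{H} L. H\"ormander, {\it An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{K} D. J. Kaup, {\it A higher-order water-wave equation and the method for solving it}, Prog. Theor. Phys. 54 (1975), 396--408.

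\bibitem{KT} A. Kuijlaars, A. Tovbis, {\it On minimal energy solutions to certain classes of integral equations related to soliton gases for integrable systems}, arXiv:2101.03964.

\bibitem{LL} P. D. Lax, C. D. Levermore, {\it The small dispersion limit of the Korteweg--de Vries equation I}, Comm. Pure Appl. Math. 36 (1983), 253--290.

\bibitem{MY} V. B. Matveev, M. I. Yavor, {\it Solutions presque p\'eriodiques et \`a $N$-solitons de l'\'equation hydrodynamique non lin\'eaire de Kaup}, Ann. Inst. H. Poincar\'e A 31 (1979), 25--41.

\bibitem{MP} G. Mazzuca, M. Piorkowski, {\it Global asymptotics of a Toda soliton condensate with random scattering data}, arXiv:2611.12748.

\bibitem{MM} K. T.-R. McLaughlin, P. D. Miller, {\it The $\bar\partial$ steepest descent method for orthogonal polynomials on the real line with varying weights}, arXiv:0805.1980.

\bibitem{NZ} P. V. Nabelek, V. E. Zakharov, {\it Solutions to the Kaup--Broer system and its 2+1 dimensional integrable generalization via the dressing method}, arXiv:1909.04804.

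\bibitem{R} I. Redor, E. Barth\'elemy, H. Michallet, M. Onorato, N. Mordant, {\it Experimental evidence of a hydrodynamic soliton gas}, Phys. Rev. Lett. 122 (2019), 214502.

\bibitem{SY} M. Sodin, P. Yuditskii, {\it Almost periodic Jacobi matrices with homogeneous spectrum, infinite dimensional Jacobi inversion, and Hardy spaces of character-automorphic functions}, J. Geom. Anal. 7 (1997), 387--435.

\bibitem{W} H. Widom, {\it Extremal polynomials associated with a system of curves in the complex plane}, Adv. Math. 3 (1969), 127--232.

\bibitem{YGC} D. Yan, X. Geng, M. Chen, {\it Long-time asymptotics of a full arbitrary-genus dark soliton gas for the defocusing nonlinear Schr\"odinger equation}, arXiv:2606.22438.

\bibitem{YGW} D. Yan, X. Geng, J. Wei, {\it Large-time asymptotics of a new KdV soliton gas}, arXiv:2606.10721.

\bibitem{ZM} V. E. Zakharov, S. V. Manakov, {\it Construction of higher-dimensional nonlinear integrable systems and of their solutions}, Funct. Anal. Appl. 19 (1985), 89--101.

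\end{thebibliography}
\end{document}
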